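\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\KK}{\mathbb K}
\newcommand{\Zset}{\mathbb Z}
\newcommand{\Qset}{\mathbb Q}
\newcommand{\UU}{\mathcal U}
\newcommand{\g}{\mathfrak g}
\newcommand{\ep}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\HSpec}{H\text{-}\operatorname{Spec}}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}

\title[Universality of invariant prime ideals]
{Universality of invariant prime ideals in quantized Kac--Moody algebras of rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The torus invariant prime ideals of a quantum Schubert cell algebra form
a Bruhat interval. We prove that for the whole positive part $\UU_a$ of the
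quantized Kac--Moody algebra of rank two with off-diagonal Cartan entries
$-a$ the corresponding classification problem is universal.
Let $A$ be a quantized enveloping algebra, a quantum Schubert cell algebra
or a finitely generated quantum cluster algebra. For large $a$, the tensor product
of $A$ with a quantum torus is an Ore localization of a graded factor of $\UU_a$.
Hence the entire spectrum of $A$ embeds in the invariant spectrum of $\UU_a$, and
completely prime ideals go to completely prime ideals. One value of $a$ serves
simultaneously for the quantized enveloping algebras of all semisimple Lie algebras
and for all finitely generated commutative algebras.

If complete primeness is not required, the spectrum of every finitely generated
algebra embeds in the invariant spectrum of $\UU_a$ as soon as $a\geq 3$.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
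\section{Introduction}
\label{intro}

Let $\KK$ be a field and let $q\in\KK^*$ not be a root of unity. For a symmetrizable
Kac--Moody algebra $\g$ with Weyl group $W$, denote by $\UU_q^+(\g)$ the algebra
with generators $E_i$, subject to the quantum Serre relations. A torus $H$ acts on it
by rescaling the generators.

De Concini, Kac and Procesi \cite{DKP} attached to each $w\in W$ a subalgebra $\UU^w$
of $\UU_q^+(\g)$. For finite dimensional $\g$ and generic $q$, Yakimov \cite{Y} proved
that the $H$-invariant prime ideals of $\UU^w$ form a poset isomorphic to the Bruhat
interval $W^{\leq w}$, and found generators for them. His proof builds on the work of
Gorelik \cite{G}. The parametrization was also obtained by M\'eriaux and Cauchon \cite{MC}.
The description of the poset holds for all symmetrizable $\g$, see
\cite[Theorem 6.5]{GY}.

In finite type $\UU_q^+(\g)$ is itself one of the algebras $\UU^w$, so its
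$H$-primes are indexed by $W$. If $W$ is infinite, these theorems do not apply
to $\UU_q^+(\g)$. Every $w\in W$ still gives an invariant completely prime ideal, the kernel
of a Feigin homomorphism \cite{B}. One may hope for a description of all $H$-primes in terms of
$W$, or at least of the completely prime ones, which are the natural counterparts
of invariant Poisson subvarieties.

In this paper we show that this fails in a very strong way, already in rank two.
For an integer $a\geq 0$ let $\UU_a=\UU_q^+(\g)$, where $\g$ has the Cartan matrix
$\left(\begin{smallmatrix}2&-a\\-a&2\end{smallmatrix}\right)$.
This matrix is hyperbolic for $a\geq3$, and $W$ is then the infinite dihedral group.
Denote by $\HSpec\UU_a$ the set of $H$-invariant prime ideals of $\UU_a$ with the
Zariski topology. We prove that this space contains the full prime spectra of
many standard quantum algebras, and we identify the corresponding factors of $\UU_a$.

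The algebras to which our result applies are as follows. Write $L_u$ and $R_u$ for
the left and right multiplications by an element $u$. Let $b$ be a positive integer.
We call an algebra $A$ \emph{$b$-local} if it has a finite sequence of generators
$u_1,\dots,u_m$ such that
\begin{gather}
\prod_{k=-b}^{b}(L_{u_i}-q^kR_{u_i})\,u_j=0\quad\text{for all } i,j,
\label{loc1}\\
u_iu_j=u_ju_i\quad\text{for } |i-j|>b.
\label{loc2}
\end{gather}
There is no restriction on $m$, and $A$ may have arbitrary further relations. Set
\[
a(b)=(64b^2+56b+1)^{8b+8}.
\]

\begin{theorem}\label{main}
Let $A$ be a $b$-local algebra and let $a\geq a(b)$. Then:

(a) There exist a $\Zset^2$-graded quantum torus $T$ and a graded homomorphism
$\psi\colon\UU_a\to A\otimes T$, with $A$ placed in degree zero, such that
$A\otimes T$ is the Ore localization of $\psi(\UU_a)$ at a set of homogeneous elements.

(b) The map $J\mapsto I(J)=\psi^{-1}(J\otimes T)$ is a homeomorphism from $\Spec A$
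onto a subspace of $\HSpec\UU_a$. In particular, $I(J)\subseteq I(J')$ if and only if
$J\subseteq J'$. The algebra $(A/J)\otimes T$ is an Ore localization of $\UU_a/I(J)$.

(c) The ideal $I(J)$ is completely prime if and only if $J$ is. The completely prime
ideals of the form $I(J)$ make up a locally closed subset of the space of $H$-invariant
completely prime ideals of $\UU_a$.
\end{theorem}

\begin{corollary}\label{cor}
(a) The conclusions of Theorem \ref{main} hold for all sufficiently large $a$ when
$A$ is one of the algebras $\UU_q(\g)$, $\UU_q^+(\g)$, $\UU^w$ for a symmetrizable
Kac--Moody algebra $\g$, an algebra of quantum matrices, or a finitely generated
quantum cluster algebra.

(b) If $a\geq a(11)$, they hold for $A=\UU_q(\g)$ and $A=\UU_q^+(\g)$ for every semisimple
Lie algebra $\g$, and for every finitely generated commutative algebra $A$.
\end{corollary}

Thus a description of the invariant completely prime ideals of one algebra with two
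generators and two relations would have to include all affine varieties and the
completely prime spectra of all quantum groups $\UU_q(\g)$ of finite type. The family
of all $\UU_a$ accounts in the same way for Kac--Moody algebras of every rank and for
finitely generated quantum cluster algebras.

If one gives up complete primeness and the description of the factors, a much
simpler construction works in all the hyperbolic cases.

\begin{theorem}\label{small}
Let $a\geq3$. For every finitely generated $\KK$-algebra $R$, the space $\Spec R$ is
homeomorphic to a subspace of $\HSpec\UU_a$.
\end{theorem}

These are universality statements, and they do not list all $H$-primes of any $\UU_a$.
The bound $a(b)$ is very crude. We do not know whether it can be chosen independently of
$b$, nor whether Corollary \ref{cor} (b) holds for $a=3$. Our results say nothing
about affine type.

Homomorphisms from $\UU_q^+(\g)$ to quantum tori go back to Feigin, see Berenstein
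\cite{B}. Berenstein and Rupel \cite{BR} extended them to Hall algebras.
The earlier results closest to Theorem \ref{main} (a) are those of Chen, Ding and Xu
\cite{CDX}, of Huang, Chen, Ding and Xu \cite{HCDX}, and of Fu and Zhang \cite{FZ}. They show
that the one-step mutations of an initial quantum cluster satisfy relations of Serre type.
In those works the Cartan matrix is read off from the exchange matrix and has the same
size. Here the rank is always two, and a single Cartan matrix handles algebras with
arbitrarily many generators.

The proof of Theorem \ref{main} has two steps. In Sect.~\ref{hsp} we encode all generators
of $A$ in one element, by conjugating a monomial with a product of $q$-exponentials. The use
of such conjugations as changes of variables is taken from the work of Faddeev and Kashaev
\cite{FK} and of Fock and Goncharov \cite{FG}. This step gives a bound on $a$ which depends
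on $m$. In Sect.~\ref{unif} we remove that dependence by arranging the generators into a
bounded number of sums of $q$-commuting terms. These sums generalize the ones in Feigin's
homomorphisms, and their arrangement was suggested by track layouts of graphs \cite{DPW}.
Corollary \ref{cor} is proved in Sect.~\ref{ex} and Theorem \ref{small} in Sect.~\ref{all}.
The form of the statements is modeled on the embedding theorem of Higman, Neumann and
Neumann \cite{HNN} and on Vakil's Murphy's law \cite{V}.

We use the following conventions. Algebras are nonzero unital $\KK$-algebras, ideals
are two-sided, and tensor products are taken over $\KK$. The sign $\otimes$ is omitted
in elements of tensor products. The set of integers $n$ with $k\leq n\leq l$ is denoted by
$[k,l]$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The algebras $\UU_a$, $q$-exponentials, and quantum tori}
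\label{qalg}

\subsection{}\label{2.1}
By the Gauss binomial formula, $\UU_a$ is the algebra with generators $E_1,E_2$ and
relations
\begin{equation}\label{Serre}
\prod_{k=0}^{a}(L_{E_i}-q^{a-2k}R_{E_i})\,E_j=0,\qquad \{i,j\}=\{1,2\}.
\end{equation}
It is $\Zset^2$-graded by $\deg E_1=(1,0)$ and $\deg E_2=(0,1)$. The field $\KK$ is infinite,
so an ideal is invariant under $H=(\KK^*)^2$ if and only if it is graded.

\subsection{}\label{2.2}
Put $(q)_n=(1-q)\cdots(1-q^n)$ and
\[
e(s)=\sum_{n\geq0}\frac{s^n}{(q)_n}\in\KK[[s]].
\]
For commuting variables $\alpha,\beta$ one has Cauchy's identity
\begin{equation}\label{Cauchy}
e(\alpha s)\,e(\beta s)^{-1}
=\sum_{n\geq0}\frac{s^n}{(q)_n}\prod_{j=0}^{n-1}(\alpha-q^j\beta).
\end{equation}
Indeed, $e(qs)=(1-s)e(s)$, so the left hand side $F(s)$ satisfies
$(1-\beta s)F(qs)=(1-\alpha s)F(s)$, and this determines its coefficients recursively.
The $q$-binomial formula for $q$-commuting elements gives Sch\"utzenberger's identity \cite{S}:
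\begin{equation}\label{Sch}
e\big(s(y+y')\big)=e(sy')\,e(sy)\quad\text{if}\quad yy'=qy'y.
\end{equation}

Let $B$ be an algebra, $u\in B$, and $k\leq l$. Define the subspace
\[
B_u[k,l]=\ker\prod_{n=k}^{l}(L_u-q^nR_u)\subseteq B.
\]
It grows with the interval $[k,l]$. Condition \eqref{loc1} says that
$u_j\in A_{u_i}[-b,b]$. Applying \eqref{Cauchy} to the commuting operators $L_u$ and
$R_u$, we obtain in $B[[s]]$
\begin{align}
e(su)\,y\,e(q^ksu)^{-1}&=\sum_{n\geq0}\frac{s^n}{(q)_n}
\prod_{j=0}^{n-1}(L_u-q^{k+j}R_u)\,y,\label{conj+}\\
e(su)^{-1}\,y\,e(su)&=\sum_{n\geq0}\frac{s^n}{(q)_n}
\prod_{j=0}^{n-1}(R_u-q^{j}L_u)\,y.\label{conj-}
\end{align}
Therefore $y\in B_u[k,l]$ if and only if \eqref{conj+} is a polynomial in $s$ of degree at
most $l-k$. If $y\in B_u[-l,0]$, then \eqref{conj-} is a polynomial of degree at most $l$.

\begin{lemma}\label{prod}
$B_u[k,l]\cdot B_u[k',l']\subseteq B_u[k+k',l+l']$.
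\end{lemma}

\begin{proof}
Let $y\in B_u[k,l]$ and $y'\in B_u[k',l']$. The series $e(su)\,yy'\,e(q^{k+k'}su)^{-1}$
is the product of $e(su)\,y\,e(q^ksu)^{-1}$ and $e(q^ksu)\,y'\,e(q^{k+k'}su)^{-1}$.
These are polynomials of degrees at most $l-k$ and $l'-k'$.
\end{proof}

\subsection{}\label{2.3}
The bound in the next Lemma does not depend on the number of summands. This is
the source of the uniformity in Theorem \ref{main}.

\begin{lemma}\label{sum}
Let $y_1,\dots,y_N\in B$ satisfy $y_iy_j=qy_jy_i$ for $i<j$. Assume that
$z\in B_{y_i}[k_i,l_i]$ for all $i$, where
\[
k_1\leq l_1\leq k_2\leq l_2\leq\dots\leq k_N\leq l_N.
\]
Then $z\in B_{y_1+\dots+y_N}[k_1,l_N]$.
\end{lemma}

\begin{proof}
The sum $y=y_1+\dots+y_{N-1}$ satisfies $yy_N=qy_Ny$. By induction it is enough to prove
the following: if $yy'=qy'y$, $k\leq l\leq r$, and $z\in B_y[k,l]\cap B_{y'}[l,r]$,
then $z\in B_{y+y'}[k,r]$.

By \eqref{conj+},
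\[
e(sy)\,z\,e(q^ksy)^{-1}=\sum_{n=0}^{l-k}s^nz_n,
\]
where $z_n$ is a linear combination of the elements $y^izy^{n-i}$. Since
$y\in B_{y'}[-1,-1]$, Lemma \ref{prod} gives
\[
z_n\in B_{y'}[l-n,r-n]\subseteq B_{y'}[k,r-n].
\]
By \eqref{Sch},
\[
e\big(s(y+y')\big)\,z\,e\big(q^ks(y+y')\big)^{-1}
=\sum_{n=0}^{l-k}s^n\,e(sy')\,z_n\,e(q^ksy')^{-1}.
\]
The $n$-th summand is a polynomial of degree at most $n+(r-n-k)=r-k$.
\end{proof}

\subsection{}\label{2.4}
By a \emph{quantum torus} we mean an algebra $T$ with finitely many invertible generators
$x_i$ and relations $x_ix_j=q^{\lambda_{ij}}x_jx_i$, for a skew-symmetric integer matrix
$(\lambda_{ij})$. A \emph{monomial} of $T$ is a nonzero scalar multiple of a product of the
$x_i^{\pm1}$. The monomials modulo scalars form a lattice. It carries the skew-symmetric
form defined by
\[
\mu\nu=q^{\langle\mu,\nu\rangle}\nu\mu.
\]
We call $T$ \emph{nondegenerate} if this form is nondegenerate. Any set of monomials
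generates, together with the inverses of its elements, a quantum torus.

Let $A$ be an algebra and $B=A\otimes T$. For $u,y\in A$ and monomials $\mu,\nu$ with
$\langle\mu,\nu\rangle=d$ we have
\[
(L_{u\mu}-q^{n+d}R_{u\mu})(y\nu)=(uy-q^nyu)\,\mu\nu
\quad\text{and}\quad\langle\mu,\mu\nu\rangle=d.
\]
Hence
\begin{equation}\label{shift}
y\in A_u[k,l]\quad\Longrightarrow\quad y\nu\in B_{u\mu}[k+d,l+d].
\end{equation}

Given a monomial $\mu$, every $y\in B$ is uniquely a finite sum $\sum_ky_k$ with
$\mu y_k=q^ky_k\mu$. We call the $y_k$ the \emph{$\mu$-components} of $y$. For a subalgebra
$C\subseteq B$ let $S_C$ be the set of monomials of $T$ which lie in $C$. Let $\wh C$ be
the subalgebra of $B$ generated by $C$ and $S_C^{-1}$.

\begin{lemma}\label{Ore}
Let $C$ be a subalgebra of $A\otimes T$ and $S=S_C$.

(1) $\wh C=CS^{-1}=S^{-1}C$. Thus $S$ is an Ore set and $\wh C$ is the localization of $C$
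at $S$. For every ideal $I$ of $C$, the set $IS^{-1}=S^{-1}I$ is an ideal of $\wh C$.

(2) If a monomial $\mu$ lies in $\wh C$, then $\mu^{-1}\in\wh C$, and $\wh C$ contains the
$\mu$-components of all its elements.
\end{lemma}

\begin{proof}
(1) Let $I$ be an ideal of $C$, possibly $C$ itself. Monomials commute up to scalars, so
$IS^{-1}$ is a subspace which is stable under right multiplication by $S^{\pm1}$.

Let $\mu\in S$ and let $y\in I$ have $\mu$-components $y_k$, $k\in F$. For $k\in F$ the element
$\prod_{j\in F\setminus\{k\}}(L_\mu-q^jR_\mu)\,y$ of $I$ is a nonzero multiple of
$y_k\mu^{|F|-1}$. Thus $y_k\in IS^{-1}$, and
\[
\mu^{-1}y=\sum_kq^{-k}y_k\mu^{-1}\in IS^{-1}.
\]
This proves that $S^{-1}I\subseteq IS^{-1}$. The opposite inclusion is symmetric. All the
claims in (1) follow from this equality.

(2) There is $\nu\in S$ with $\mu\nu\in C$, that is $\mu\nu\in S$. So $\mu^{-1}\in\wh C$.
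Then $\wh C$ is stable under conjugation by $\mu$. This operator is diagonalizable on
$A\otimes T$, and the $\mu$-components are the projections to its eigenspaces.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The $H$-spectrum of $\UU_a$}
\label{hsp}

\subsection{}\label{3.1}
We call a $\Zset^2$-graded quantum torus $T$ \emph{admissible} if its monomials are
homogeneous, there is a monomial of each degree, and the quantum torus $T_0$ of elements
of degree zero is nondegenerate. A \emph{realization} of an algebra $A$ in $\UU_a$ is a graded
homomorphism
\[
\psi\colon\UU_a\to A\otimes T
\]
such that $T$ is admissible and $C=\psi(\UU_a)$ satisfies $\wh C=A\otimes T$.

\begin{proposition}\label{spec}
Every realization of $A$ in $\UU_a$ has the properties (a), (b), (c) of Theorem \ref{main}.
\end{proposition}

\begin{proof}
Part (a) is Lemma \ref{Ore} (1). Let $S=S_C$. For an ideal $J$ of $A$ put
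$I(J)=\psi^{-1}(J\otimes T)$. This is a graded ideal, and
\begin{equation}\label{ext}
\psi(I(J))\,S^{-1}=J\otimes T
\end{equation}
because $A\otimes T=CS^{-1}$. Hence $I(J)\subseteq I(J')$ if and only if $J\subseteq J'$.
For $J\neq A$, the algebra $\UU_a/I(J)$ is the image of $C$ in $(A/J)\otimes T$, and the latter
is its localization at the image of $S$.

Fix a total order on the lattice of monomials, compatible with its group structure. A comparison
of leading terms shows that $(A/J)\otimes T$ is prime if $A/J$ is prime, and is a domain if
$A/J$ is a domain.

Let $J$ be prime, and let $I_1,I_2$ be ideals of $C$ with $I_1I_2\subseteq J\otimes T$. By
Lemma \ref{Ore} (1), $S^{-1}I_1$ and $I_2S^{-1}$ are ideals of $A\otimes T$. Their product
lies in $J\otimes T$, hence so does one of them. Therefore $I(J)$ is prime.

An ideal $I$ of $\UU_a$ is contained in $I(J)$ if and only if $J$ contains the coefficients of
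all elements of $\psi(I)$ with respect to a basis of monomials of $T$. So $J\mapsto I(J)$ is
continuous. It takes the closed set $\{J\supseteq J'\}$ to the intersection of its image with the
closed set of primes containing $I(J')$. This proves (b).

If $A/J$ is a domain, then so is the subalgebra $\UU_a/I(J)$ of $(A/J)\otimes T$. Conversely, if
$\UU_a/I(J)$ is a domain, then so are its localization $(A/J)\otimes T$ and the subalgebra $A/J$.

It remains to describe the completely prime ideals in the image. By the proof of
Lemma \ref{Ore} (2), every monomial is a ratio of two elements of $S$. Choose
$\mu_1,\dots,\mu_r\in S$ which generate the lattice of monomials, and $f\in\UU_a$ with
$\psi(f)=\mu_1\cdots\mu_r$. We claim that a graded completely prime ideal $P$ has the form
$I(J)$ if and only if
\begin{equation}\label{lc}
P\supseteq\ker\psi\quad\text{and}\quad f\notin P.
\end{equation}
These conditions are clearly necessary. Assume that they hold. For each $\mu\in S$ there is
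a product $\nu$ of the $\mu_i$ such that $\mu\nu$ is again such a product, up to a scalar.
So the completely prime ideal $\psi(P)$ of $C$ is disjoint from $S$. Therefore
$Q=\psi(P)S^{-1}$ is a graded ideal of $A\otimes T$ with $\psi^{-1}(Q)=P$.

Since $T$ has a unit of each degree, $Q$ is generated by the ideal $Q_0$ of $A\otimes T_0$.
The monomials of $T_0$ act by conjugation on the subspaces $A\mu\subseteq A\otimes T_0$ through
pairwise distinct characters, because $T_0$ is nondegenerate. Hence $Q_0$ is the sum of its
intersections with these subspaces. So $Q=J\otimes T$ with $J=Q\cap A$, and $P=I(J)$.
The conditions \eqref{lc} define a locally closed set, which proves (c).
\end{proof}

\subsection{}\label{3.2}
The rest of this section is devoted to the following result. It does not use \eqref{loc2}.

\begin{theorem}\label{two}
Let $A$ be generated by elements $u_1,\dots,u_m$ which satisfy \eqref{loc1}. Put $n=m+2$.
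Then $A$ has a realization in $\UU_a$ for every $a\geq(8bn+1)^{n+1}$.
\end{theorem}

Set $u_{n-1}=u_n=1$. The extended sequence still satisfies \eqref{loc1}. Put
\[
c=8bn,\qquad N=(c+1)^n,
\]
so that $a\geq(c+1)N$. Choose $\ep\in\{1,2\}$ with $\ep\equiv a\pmod 2$. Let $B$ be the
tensor product of $A$ with the quantum torus on two generators $x,t$ such that
$\langle x,t\rangle=\ep$. For $j\in[1,n]$ define
\[
\alpha_j=2b(n+1-j),\qquad v_j=x^{\alpha_j}t^2,\qquad U_j=u_jv_j\in B.
\]
Then
\[
\langle v_i,t\rangle=\ep\alpha_i,\qquad
\langle v_i,x\rangle=-2\ep,\qquad
\langle v_i,v_j\rangle=4\ep b(j-i).
\]
By \eqref{loc1} and \eqref{shift},
\begin{equation}\label{signs}
t,\,U_{i+1},\dots,U_n\in B_{U_i}[0,c]
\qquad\text{and}\qquad
x,\,U_1,\dots,U_{i-1}\in B_{U_i}[-c,0].
\end{equation}

The algebra $B$ is a skew Laurent polynomial ring in $t$ over $A[x^{\pm1}]$. Embed it in the
corresponding ring $\overline B$ of skew Laurent series in $t$. Each $U_j$ is homogeneous of degree $2$
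in $t$, so $e(U_j)$ is a unit of $\overline B$. Define the automorphisms
\[
\varphi_j(y)=e(U_j)\,y\,e(U_j)^{-1},\qquad \varphi=\varphi_1\varphi_2\cdots\varphi_n
\]
of $\overline B$. The maps $\varphi_j$ and $\varphi_j^{-1}$ are given by \eqref{conj+} and
\eqref{conj-} with $u=U_j$, $k=0$ and $s=1$, the series being $t$-adically convergent.

\subsection{}\label{3.3}
The signs in \eqref{signs} force both $\varphi(t)$ and $\varphi^{-1}(x)$ to lie in $B$.

\begin{lemma}\label{finite}
The element $\varphi(t)$ is a linear combination of words of length at most $N$ in
$t,U_1,\dots,U_n$ which contain $t$ exactly once. The element $\varphi^{-1}(x)$ is a linear
combination of words of length at most $N$ in $x,U_1,\dots,U_n$ which contain $x$ exactly once.
\end{lemma}

\begin{proof}
Let $y$ be a word of length $\ell$ in $t,U_{i+1},\dots,U_n$. By \eqref{signs} and
Lemma \ref{prod}, $y\in B_{U_i}[0,c\ell]$. By \eqref{conj+}, $\varphi_i(y)$ is a linear combination
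of the words $U_i^{r}yU_i^{r'}$ with $r+r'\leq c\ell$. They have length at most $(c+1)\ell$.
Applying this for $i=n,n-1,\dots,1$ gives the first statement.

Similarly, a word $y$ of length $\ell$ in $x,U_1,\dots,U_{i-1}$ lies in $B_{U_i}[-c\ell,0]$. By
\eqref{conj-}, $\varphi_i^{-1}(y)$ is a linear combination of the words $U_i^{r}yU_i^{r'}$ with
$r+r'\leq c\ell$. Since $\varphi^{-1}=\varphi_n^{-1}\cdots\varphi_1^{-1}$, the second statement
follows by taking $i=1,2,\dots,n$.
\end{proof}

\begin{lemma}\label{rel}
The elements $x$ and $z=\varphi(t)$ of $B$ satisfy both relations \eqref{Serre}.
\end{lemma}

\begin{proof}
Let $y$ be one of the words in $\varphi(t)$, and let $k<N$ be the number of its letters $U_j$.
Then $xy=q^{d}yx$ with $d=\ep(1+2k)$. We have $d\equiv a\pmod2$ and $|d|\leq4N\leq a$. So $y$ is
annihilated by one of the operators $L_x-q^{a-2i}R_x$, $i\in[0,a]$. Hence
\[
\prod_{i=0}^{a}(L_x-q^{a-2i}R_x)\,z=0.
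\]

Let $y$ be one of the words in $\varphi^{-1}(x)$, with letters $x,U_{j_1},\dots,U_{j_k}$. Then
$ty=q^{d}yt$ with $d=-\ep(1+\alpha_{j_1}+\dots+\alpha_{j_k})$. All $\alpha_j$ are even, so
$d\equiv a\pmod 2$. Moreover $|d|\leq4bnN\leq a$. Hence
\[
\prod_{i=0}^{a}(L_t-q^{a-2i}R_t)\,\varphi^{-1}(x)=0.
\]
Applying the automorphism $\varphi$ we obtain $\prod_{i=0}^{a}(L_z-q^{a-2i}R_z)\,x=0$.
\end{proof}

\subsection{}\label{3.4}
\emph{Proof of Theorem \ref{two}.}
Adjoin to $B$ two central invertible variables $\xi,\eta$. Let $T$ be the quantum torus generated
by the four independent monomials
\[
\xi x,\qquad \eta t,\qquad x^{2b},\qquad t^2.
\]
Give them the degrees $(1,0)$, $(0,1)$, $(0,0)$, $(0,0)$, respectively. Then $T$ is admissible,
because $\langle x^{2b},t^2\rangle\neq0$. All $v_j$ lie in $T_0$. By Lemma \ref{finite}, $\eta z$ is an
element of $A\otimes T$ of degree $(0,1)$. By Lemma \ref{rel}, the formulas
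\[
\psi(E_1)=\xi x,\qquad\psi(E_2)=\eta z
\]
define a graded homomorphism $\psi\colon\UU_a\to A\otimes T$. Let $C$ be its image. We prove
that $\wh C=A\otimes T$ by repeated use of Lemma \ref{Ore} (2).

The monomial $\xi x$ lies in $C$. The $\xi x$-components of $\eta z$ are its homogeneous parts with
respect to the degree in $t$. By \eqref{conj+}, the parts of $z$ of degrees $1$ and $3$ are
\[
t\qquad\text{and}\qquad
\sum_{j=1}^n\frac{U_jt-tU_j}{1-q}=t\sum_{j=1}^n\gamma_jU_j,
\quad\text{where }\ \gamma_j=\frac{q^{\ep\alpha_j}-1}{1-q}\neq0.
\]
Hence $\wh C$ contains $(\eta t)^{\pm1}$ and $\sum_j\gamma_jU_j$. The $\alpha_j$ are distinct, so the
$\eta t$-components of this sum are its summands. Thus all $U_j$ lie in $\wh C$.

In particular $\wh C$ contains the monomials $U_n=x^{2b}t^2$ and $U_{n-1}=x^{4b}t^2$, hence also
$x^{\pm2b}$ and $t^{\pm2}$. So $T\subseteq\wh C$. Finally $u_j=U_jv_j^{-1}\in\wh C$ for all $j$. \qed

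%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reduction to a bounded number of generators}
\label{unif}

\subsection{}\label{4.1}
In this section we prove the following Proposition and deduce Theorem \ref{main} from it.

\begin{proposition}\label{bounded}
Let $A$ be a $b$-local algebra. There exist a quantum torus $T'$ and a subalgebra
$A'\subseteq A\otimes T'$ such that $\wh{A'}=A\otimes T'$ and $A'$ is generated by $8b+5$
elements which satisfy \eqref{loc1}.
\end{proposition}

Let $u_1,\dots,u_m$ be generators of $A$ which satisfy \eqref{loc1} and \eqref{loc2}. After
appending copies of $1$ we may assume that $m\geq p$, where $p=2b+1$. All congruences in this
section are modulo $p$. For each $j$, a residue class contains at most one index $i$ with
$|i-j|\leq b$.

Consider the quantum torus $T''$ with generators $g_i,h_i,k_i$, $i\in[1,m]$, and the form
\begin{align*}
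\langle g_i,g_j\rangle&=b\,\sign(i-j)&&\text{if } i\not\equiv j\text{ and }|i-j|>b,\\
\langle h_i,h_j\rangle=\langle k_i,k_j\rangle&=-\sign(i-j)&&\text{if } i\equiv j.
\end{align*}
All other pairs of generators commute. In $B=A\otimes T''$ define
\[
y_{i,1}=u_ig_ih_i,\qquad y_{i,2}=g_ih_i^{-1},\qquad
y_{i,3}=g_ik_i,\qquad y_{i,4}=g_ik_i^{-1},
\]
and
\[
Y_{\rho,s}=\sum_{i\equiv\rho}y_{i,s},\qquad\rho\in\Zset/p\Zset,\ s\in[1,4].
\]
Let $A'$ be the subalgebra generated by $g_1$ and the $Y_{\rho,s}$. These are $4p+1=8b+5$
elements. We have
\begin{equation}\label{dep}
g_ih_i=y_{i,3}\,y_{i,4}\,y_{i,2}^{-1}.
\end{equation}
Thus $A'\subseteq A\otimes T'$, where $T'\subseteq T''$ is the quantum torus generated by $g_1$ and the
monomials $y_{i,s}$ with $s\geq2$.

\subsection{}\label{4.2}
We first verify the relations.

\begin{lemma}\label{tracks}
The generators $g_1$, $Y_{\rho,s}$ of $A'$ satisfy \eqref{loc1}.
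\end{lemma}

\begin{proof}
We have $g_1y_{j,s}=q^{\langle g_1,g_j\rangle}y_{j,s}g_1$. So all generators lie in $B_{g_1}[-b,b]$.

Fix $Y=Y_{\rho,s}$. If $i<j$ and $i\equiv j$, then $u_i$ and $u_j$ commute by \eqref{loc2}, and
$y_{i,s}y_{j,s}=q\,y_{j,s}y_{i,s}$. So Lemma \ref{sum} can be applied to the summands of $Y$.
Since $Y\in B_Y[0,0]$, it suffices to prove that $z\in B_Y[-b,b]$ when $z$ is $g_1$ or a summand
of one of the other sums. In each case we list intervals $D_i$ with $z\in B_{y_{i,s}}D_i$, as
$i$ runs through the class $\rho$ in increasing order. They are computed from \eqref{shift}.

\emph{Case 1: $z=y_{j,s'}$ with $j\not\equiv\rho$.} The variables $h_i,k_i$ commute with $z$.
If $|i-j|>b$, then $u_i$ commutes with $u_j$, and we can take $D_i=\{b\,\sign(i-j)\}$. There is at
most one remaining index $i$. For it $g_i$ commutes with $g_j$, and we can take $D_i=[-b,b]$ by
\eqref{loc1}. The list is
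\[
\{-b\},\dots,\{-b\},\ [-b,b],\ \{b\},\dots,\{b\},
\]
where some of the three groups may be absent.

\emph{Case 2: $z=y_{j,s'}$ with $j\equiv\rho$ and $s'\neq s$.} If $\{s,s'\}$ is $\{1,2\}$ or
$\{3,4\}$, we can take $D_i=\{\sign(i-j)\}$. Otherwise we can take $D_i=\{0\}$.

\emph{Case 3: $z=g_1$.} We can take $D_i=\{\langle g_i,g_1\rangle\}$. These numbers belong to
$\{0,b\}$ and are nondecreasing along the class $\rho$.

In all cases the intervals lie in $[-b,b]$ and satisfy the hypothesis of Lemma \ref{sum}.
\end{proof}

\subsection{}\label{4.3}
\emph{Proof of Proposition \ref{bounded}.}
It remains to show that $\wh{A'}=A\otimes T'$. Let $j,j'\in[1,m]$ with $|j-j'|=1$, and assume that
$\wh{A'}$ contains a monomial $\mu\in\{g_j,\,y_{j,2}\}$. Since $p\geq3$, we have $j'\not\equiv j$. So
\[
\mu\,y_{i,s}=q^{\langle g_j,g_i\rangle}\,y_{i,s}\,\mu\qquad\text{for } i\equiv j'.
\]
The exponent vanishes for $i=j'$ and equals $\pm b$ for all other $i\equiv j'$. Thus $y_{j',s}$ is a
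$\mu$-component of $Y_{j',s}$. By Lemma \ref{Ore} (2), $y_{j',s}\in\wh{A'}$ for all $s$.

Starting from $g_1\in A'$ we obtain in this way the elements $y_{2,s}$, then $y_{1,s}$ and
$y_{3,s}$, and by induction all $y_{i,s}$. Hence $T'\subseteq\wh{A'}$. By \eqref{dep}, also
$u_i=y_{i,1}(g_ih_i)^{-1}\in\wh{A'}$. \qed

\subsection{}\label{4.4}
\emph{Proof of Theorem \ref{main}.}
Let $A'\subseteq A\otimes T'$ be as in Proposition \ref{bounded}. For $n=8b+7$ we have
$(8bn+1)^{n+1}=a(b)$. So Theorem \ref{two} provides a realization
$\UU_a\to A'\otimes T_1$. View its image $C$ as a subalgebra of $A\otimes(T'\otimes T_1)$, and form
$\wh C$ with respect to the quantum torus $T'\otimes T_1$. Then $\wh C\supseteq A'\otimes T_1$. By
Lemma \ref{Ore} (2), $\wh C$ also contains $\wh{A'}$. Hence $\wh C=A\otimes T'\otimes T_1$.

The radical of the form $\langle\cdot,\cdot\rangle$ is a direct summand of the lattice of monomials
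of $T'$. Therefore $T'$ is the tensor product of a nondegenerate quantum torus $T_2$ (possibly equal to $\KK$)
and a commutative Laurent polynomial ring. Sending the variables of the latter to $1$ gives a
surjection $T'\to T_2$ which takes monomials to monomials. Place $T_2$ in degree zero and put
$T=T_2\otimes T_1$. This quantum torus is admissible, and the composition
\[
\UU_a\to A\otimes T'\otimes T_1\to A\otimes T
\]
is a realization of $A$. The Theorem now follows from Proposition \ref{spec}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Quantum groups and quantum cluster algebras}
\label{ex}

\subsection{}\label{5.1}
In this section we prove Corollary \ref{cor}. Call an element $u$ of an algebra $A$
\emph{$q$-finite} if $A=\bigcup_lA_u[-l,l]$. This property is preserved by automorphisms and
by passing to a subalgebra which contains $u$. By Lemma \ref{prod}, it suffices to check that the union contains a set of
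generators of $A$.

An algebra generated by finitely many $q$-finite elements is $b$-local for all large $b$, since
\eqref{loc2} is vacuous for $b\geq m$. A finitely generated commutative algebra is $b$-local for
every $b$.

\subsection{}\label{5.2}
Let $\g$ be a symmetrizable Kac--Moody algebra with Cartan matrix $(c_{ij})$ and symmetrizing
integers $d_i$. The algebra $A=\UU_q(\g)$ has generators $E_i,F_i,K_i^{\pm1}$, see \cite{L}. Each
$K_i^{\pm1}$ commutes with every generator up to a factor $q^{\pm d_ic_{ij}}$ or $1$. The quantum Serre
relations imply
\[
E_j\in A_{E_i}[d_ic_{ij},-d_ic_{ij}],\qquad F_j\in A_{F_i}[d_ic_{ij},-d_ic_{ij}]\qquad(i\neq j).
\]
The elements $E_i$ and $F_j$ commute for $i\neq j$. The commutator $[E_i,F_i]$ is a linear combination
of $K_i^{\pm1}$, so
\[
F_i\in A_{E_i}[-2d_i,2d_i],\qquad E_i\in A_{F_i}[-2d_i,2d_i].
\]
Thus all generators of $\UU_q(\g)$ and of $\UU_q^+(\g)$ are $q$-finite.

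The algebra $\UU^w$ is generated by finitely many Lusztig root vectors. These are images of the
$E_i$ under automorphisms of $\UU_q(\g)$, so they are $q$-finite too. The algebras of quantum
matrices are special cases of the $\UU^w$, see \cite{MC} and \cite[\S5.5]{Y}.

\subsection{}\label{5.3}
Let $A$ be a quantum cluster algebra in the sense of Berenstein and Zelevinsky \cite{BZ}, with
scalars extended to a field $\KK\supseteq\Qset(q^{1/2})$. Any subset of the frozen variables may be
inverted. If $A$ is finitely generated, then it has a finite generating set which consists of cluster
variables, frozen variables and inverses of frozen variables. Each such generator $u$ is a
monomial in the quantum torus of some seed. By the quantum Laurent phenomenon
\cite[Corollary 5.2]{BZ}, $A$ is contained in the quantum torus of every seed. A monomial is a
$q$-finite element of its quantum torus, so $u$ is $q$-finite in $A$. Together with
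\S\S\ref{5.1}--\ref{5.2} this proves Corollary \ref{cor} (a).

\subsection{}\label{5.4}
Let $\g$ be semisimple, with $d_i\in\{1,2,3\}$. All the intervals in \S\ref{5.2} then lie in
$[-6,6]$. Number the vertices of the Dynkin diagram one component after another, using the
Bourbaki order on each. The numbers of adjacent vertices differ by at most $2$. In the sequence
\[
E_1,F_1,K_1,K_1^{-1},\ E_2,F_2,K_2,K_2^{-1},\ \dots
\]
two terms at distance greater than $11$ therefore belong to distinct nonadjacent vertices, and
they commute. So $\UU_q(\g)$ is $11$-local, and the same holds for $\UU_q^+(\g)$. This proves
Corollary \ref{cor} (b).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Finitely generated algebras}
\label{all}

\subsection{}\label{6.1}
Throughout this section $a\geq3$ and $R$ is an algebra generated by $r_1,\dots,r_k$. Put $r_0=1$.
Every word which occurs in the relations \eqref{Serre} contains one of the subwords
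\begin{equation}\label{forb}
E_1^2,\qquad E_2^3,\qquad E_2^2E_1E_2^2.
\end{equation}
We call $X=E_1E_2$ a short block and $Y=E_1E_2^2$ a long block. The words
\[
w_j=X^{k+2}\,Y\,X^{j+1}\,Y\,X^{k+1-j}\,Y,\qquad j\in[0,k],
\]
are distinct and have the same degree in $\Zset^2$. In a concatenation of them no two long blocks
are adjacent. So none of the words \eqref{forb} occurs in such a concatenation.

Form an oriented graph out of $k+1$ cycles which have only a base vertex $0$ in common. Label the
successive edges of the $j$-th cycle by the letters $E_1,E_2$ of $w_j$. Give its first edge the weight
$r_j$ and its other edges the weight $1$. Let $n$ be the number of vertices. Define
$\pi(E_i)\in M_n(R)$ to be the weighted adjacency matrix of the edges labeled $E_i$.

The entries of the matrix assigned to a word are sums over the paths which spell that word. No
path spells one of the words \eqref{forb}. Hence $\pi$ is a homomorphism $\UU_a\to M_n(R)$.

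A run of $k+2$ short blocks occurs only at the beginning of a cycle. So a path which spells
$w_j$ starts at $0$. All cycles have the same length, so this path is the $j$-th cycle. Thus
\begin{equation}\label{wj}
\pi(w_j)=r_j\,e_{00},
\end{equation}
where $e_{00}$ is the matrix unit at the base vertex.

\subsection{}\label{6.2}
\emph{Proof of Theorem \ref{small}.}
Let $\theta(f)\in R$ be the $(0,0)$ entry of $\pi(f)$. By \eqref{wj},
\begin{equation}\label{theta}
\theta(fw_jf')=\theta(f)\,r_j\,\theta(f')\qquad\text{for all } f,f'\in\UU_a.
\end{equation}
Hence $\theta$ maps ideals of $\UU_a$ onto ideals of $R$. For an ideal $J$ of $R$ let $P(J)$ be the
sum of all graded ideals $I$ with $\theta(I)\subseteq J$. Then for graded ideals $I$
\begin{equation}\label{adj}
I\subseteq P(J)\quad\Longleftrightarrow\quad\theta(I)\subseteq J.
\end{equation}

We claim that $\theta(P(J))=J$. Since $r_0=1$, any $r\in J$ is a homogeneous noncommutative
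polynomial of positive degree in $r_0,\dots,r_k$. Substituting $w_j$ for $r_j$ gives a homogeneous
element $f\in\UU_a$ with $\pi(f)=re_{00}$. The ideal generated by $f$ is graded and is mapped by $\pi$
into $M_n(J)$. So $f\in P(J)$, and $r=\theta(f)$. This proves the claim. It follows that
$P(J)\subseteq P(J')$ if and only if $J\subseteq J'$.

Let $J$ be prime. Then $P(J)$ is proper. If $I_1,I_2$ are graded ideals with
$I_1I_2\subseteq P(J)$, then $\theta(I_1)\theta(I_2)\subseteq J$ by \eqref{theta} for $j=0$. By
\eqref{adj}, one of $I_1,I_2$ lies in $P(J)$. Since $\Zset^2$ can be totally ordered, the
primeness of a graded ideal may be tested on graded ideals. So $P(J)\in\HSpec\UU_a$.

The closed subsets of $\HSpec\UU_a$ are defined by graded ideals, so $J\mapsto P(J)$ is continuous by
\eqref{adj}. It takes the closed set $\{J\supseteq J'\}$ to the intersection of its image with the
set of primes containing $P(J')$. Hence it is a homeomorphism onto its image. \qed

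\end{document}
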